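\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\1}{\mathbf 1}
\newcommand{\Orth}{\operatorname O}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\rk}{rk}

\title{Simplex classes in even codimension over finite fields of odd order}
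\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(q\) be an odd prime power and let \(3\le k\le d\), with \(d-k\) even. For every nondegenerate quadratic form on \(\Fq^d\), we determine how few congruence classes of nondegenerate \(k\)-simplices a set of any given size can span. For sets of about \(Nq^{(d+k)/2-1}\) points, the minimum is
\[
 q^{\binom{k+1}2-1}\min\Bigl\{q,\ N^k,\ \min_{\F_s\subset\Fq}\lceil N\rceil_s^k/s\Bigr\},
\]
where \(\lceil N\rceil_s\) is the least power of \(s\) that is at least \(N\). This holds up to constant factors in the size and in the count, and up to a further factor \(\log N\) when \(k=3\). In particular, the sharp exponent for a positive proportion of tetrahedra in odd dimensions is \(d/2+5/6\), which improves the exponent \(d/2+1\) of Pham, Shen, and Xue. The main new tool is a structure theorem for rich lines in a Cartesian product that needs no lower bound on the characteristic.
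\end{abstract}

\section{Introduction}

Pham, Shen, and Xue \cite{PSX} found the sharp threshold for the finite field simplex problem in odd codimension and left a gap in even codimension. In this paper we treat even codimension for simplices of dimension at least three. We count the classes for sets of every size, and we find that below the threshold the answer depends on the subfields of \(\Fq\).

\subsection{Results}

Let \(q\) be a power of an odd prime \(p\), and let \(Q\) be a nondegenerate quadratic form on \(V=\Fq^d\). Let \(B\) be the symmetric bilinear form with \(B(x,x)=Q(x)\), and put \(t_k=\binom{k+1}2\). Two tuples in \(V^{k+1}\) are \emph{congruent} if they lie in one orbit of \(V\rtimes\Orth(Q)\). A tuple \((x_0,\dots,x_k)\) is a \emph{nondegenerate \(k\)-simplex} if its edge Gram matrix \(\bigl(B(x_i-x_0,x_j-x_0)\bigr)_{1\le i,j\le k}\) is invertible. In that case the matrix determines the congruence class, by Witt's theorem. We write \(\cT^{d,\mathrm{nd}}_{k,Q}(E)\) for the set of nondegenerate classes that meet \(E^{k+1}\). It has at most \(q^{t_k}\) elements. Implied constants never depend on \(q\), on \(Q\), or on the sets involved.

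Bennett, Hart, Iosevich, Pakianathan, and Rudnev \cite{BHIPR} showed that \(Cq^{d-(d-1)/(k+1)}\) points determine \(\gg q^{t_k}\) classes, and that no exponent below \(k-1+1/k\) can suffice. For \(2\le k\le d-1\), the main theorem of \cite{PSX} lowers the sufficient exponent to \((d+k-1)/2\) when \(d-k\) is odd, and to
\begin{equation}\label{eq:old}
 \frac{d+k}2-1+\frac2{k+1}
\end{equation}
when \(d-k\) is even. For \(k=d\), \eqref{eq:old} is the exponent of \cite{BHIPR}. On the other hand, there are sets of \(q^{\lfloor(d+k-1)/2\rfloor}\) points with no nondegenerate \(k\)-simplex \cite[Proposition~5.1]{PSX}. So in odd codimension the minimum number of classes passes from zero to \(\gg q^{t_k}\) as the size grows by a constant factor. In even codimension there is an intermediate range, which we now describe.

For \(N\ge2\) and a subfield \(\F_s\subset\Fq\), possibly \(\Fq\) itself, let \(\lceil N\rceil_s\) be the least power of \(s\) that is at least \(N\). Define
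\[
 \Phi(N)=\min\Bigl\{q,\ N^k,\ \min_{\F_s\subset\Fq}\frac{\lceil N\rceil_s^k}{s}\Bigr\},
 \qquad
 \Phi^*(N)=\begin{cases}\min\{\Phi(N),\,N^3/\log N\},&k=3,\\ \Phi(N),&k\ge4.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let \(3\le k\le d\), with \(d-k\) even. There are constants \(C_{d,k},c_{d,k}>0\) such that the following hold for every odd prime power \(q\), every nondegenerate \(Q\), and every \(2\le N\le q\).
\begin{enumerate}
\item[(i)] If \(E\subset\Fq^d\) and \(|E|\ge C_{d,k}Nq^{(d+k)/2-1}\), then
\[
 |\cT^{d,\mathrm{nd}}_{k,Q}(E)|\ge c_{d,k}\,q^{t_k-1}\Phi^*(N).
\]
\item[(ii)] There is a set \(E\subset\Fq^d\) with \(|E|\ge Nq^{(d+k)/2-1}\) and
\[
 |\cT^{d,\mathrm{nd}}_{k,Q}(E)|\le C_{d,k}\,q^{t_k-1}\Phi(N).
\]
\end{enumerate}
\end{theorem}

Both \(\lceil N\rceil_s^k\) and \(q\) are powers of \(s\). Hence
\begin{equation}\label{eq:integrality}
 N^k>q\quad\Longrightarrow\quad \lceil N\rceil_s^k\ge sq\ \text{ for every subfield }\F_s\quad\Longrightarrow\quad\Phi(N)=q.
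\end{equation}
Taking \(N=2(q\log q)^{1/3}\) or \(N=2q^{1/k}\) gives the threshold.

\begin{corollary}\label{cor:threshold}
If \(d\ge3\) is odd and \(|E|\ge C_d\,q^{d/2+5/6}(\log q)^{1/3}\), then \(|\cT^{d,\mathrm{nd}}_{3,Q}(E)|\gg q^6\). If \(4\le k\le d\), \(d-k\) is even, and \(|E|\ge 2C_{d,k}\,q^{(d+k)/2-1+1/k}\), then \(|\cT^{d,\mathrm{nd}}_{k,Q}(E)|\gg q^{t_k}\). In both cases the exponent is optimal.
\end{corollary}

The gain over \eqref{eq:old} is \((k-1)/(k(k+1))\). For tetrahedra in \(\Fq^3\), the exponent \(5/2\) of \cite{BHIPR} becomes \(7/3\), which meets the lower bound in that paper. For prime \(q\) one has \(\Phi(N)=\min\{q,N^k\}\), but in general \(\Phi\) has large jumps. If \(q=s^k\), for example, then \(\Phi(s)=q^{1-1/k}\), while \(\Phi(N)=q\) for every \(N>s\).

Two points are not settled here. We do not know whether the logarithm for \(k=3\) can be removed. Our argument also does not cover \(k=2\), for which the exponent \(d/2+3/5\) in even dimensions is given in \cite{PSXeven}.

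The proof rests on a result about the affine group \(\Aff=\{x\mapsto\lambda x+u:\lambda\ne0\}\) of \(\Fq\). A map \(\gamma\in\Aff\) is \emph{\(r\)-rich} for \(A\subset\Fq\) if \(|A\cap\gamma^{-1}A|\ge r\). By a \emph{flat} we mean a coset of a nonzero additive subgroup of \(\Fq\).

\begin{theorem}\label{thm:rich}
Let \(A\subset\Fq\), \(|A|=n\), and \(2\le r\le n\). There is a family \(\cW\) of flats with
\[
 |\cW|\ll\frac nr,\qquad |W|\ll\frac{n^2}r\quad(W\in\cW),\qquad\sum_{W\in\cW}|A\cap W|\le2n,
\]
such that all but \(O(n^5/r^4)\) of the \(r\)-rich maps send some member of \(\cW\) onto a member of \(\cW\). The implied constants are absolute.
\end{theorem}

In large characteristic, the bound \(n^5/r^4\) follows from the incidence theorem of Stevens and de Zeeuw \cite{SdZ}, and stronger bounds are due to Lewko \cite{Lewko} and to Miao and Xie \cite{MX}. In small characteristic the bound fails for subspaces over subfields, and Theorem~\ref{thm:rich} shows that these account for all the exceptions. Structure theorems for rich lines in grids go back to Elekes \cite{Elekes}; see also Murphy \cite{Murphy}. The Stevens--de Zeeuw bound was used to count congruence classes in \(\F_p^2\) in \cite{PQSTX}, where a logarithm arises for four points in the same way as it does here.

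\subsection{Main ideas}

The isotropic quotients of \cite{PSX} reduce Theorem~\ref{thm:main} to \(d=k\). There we follow \cite{BHIPR} and average over rigid motions. The second moment of the resulting counting function can be much too large. We therefore write that function as the sum of a part that is small in \(L^1\) and a part that is controlled in \(L^2\). Most frequency tuples of rank at least two save a factor \(q\), by Cauchy--Schwarz around a four-cycle. The difficult tuples are those on an isotropic line. They lead to the problem of counting \((k+1)\)-tuples from a set \(A\subset\Fq\) up to affine maps, which is where Theorem~\ref{thm:rich} enters.

To prove that theorem we use polynomials in which the slope is an extra indeterminate, an idea due to Lewko \cite{Lewko}. We also compare the ranks of the vanishing conditions on a set and on its closure, in the spirit of Nie and Wang \cite{NW}. We never take derivatives, so degrees may exceed the characteristic. The outcome is that the incidence bound can fail only at points \(a\in A\) for which a certain curve of small bidegree has high contact with the horizontal line through \((a,a)\). By B\'ezout's theorem, a map that is rich on these points sends a component of the curve to a component. The flats come from the stabilizers of the components.

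It then remains to count the tuples that lie in flats. The relevant flats are nested or nearly disjoint. The small ones contain few tuples, and the large ones produce the terms \(\lceil N\rceil_s^k/s\). A telescoping argument along nested flats keeps the constants independent of the number of subfields.

\section{Preliminaries}\label{sec:prelim}

We write \(\E\) for uniform averages, and all norms and inner products of functions use the uniform probability measure. We fix a nontrivial additive character \(\chi\) of \(\Fq\). Maps act on tuples coordinatewise.

\subsection{Quadratic spaces}

Suppose that \(\dim V=k\ge3\). By Witt's theorem, the linearly independent \(j\)-tuples with a given Gram matrix, if there are any, form one \(\Orth(Q)\)-orbit. If their span has a radical of dimension \(i\), the stabilizer has order \(q^{i(k-j-i)+\binom i2}|\Orth_{k-j-i}(\Fq)|\approx q^{\binom{k-j}2}\). Thus
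\begin{equation}\label{eq:orbit}
 \text{every orbit of independent \(j\)-tuples has size }\approx q^{jk-j(j+1)/2}.
\end{equation}
In particular, there are \(\approx q^{k-2}\) isotropic lines through the origin, and the orbit of a nonisotropic line consists of \(\approx q^{k-1}\) lines.

If \(k=3\), the degenerate planes through the origin are the \(q+1\) planes \(\omega^\perp\) with \(\omega\) an isotropic line. An isotropic line lies in one of them, and a nonisotropic line lies in none or two. If \(k=4\), a nonzero vector lies in at most two totally isotropic planes.

\subsection{Averages over the affine group}

For real functions \(h_0,\dots,h_j\) on \(\Fq\) and \(a\in\Fq^{j+1}\), put
\[
 S(h_0,\dots,h_j)(a)=\E_{\gamma\in\Aff}\prod_{i=0}^jh_i(\gamma a_i).
\]

\begin{lemma}\label{lem:S}
One has \(\|S(h_0,\dots,h_j)\|_1\le\prod_i\|h_i\|_1\). If \(\E h_0=\E h_1=0\), then
\begin{equation}\label{eq:S2}
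 \|S(h_0,\dots,h_j)\|_2^2\le\frac{\|h_0\|_2^2\|h_1\|_2^2}{q-1}\prod_{i\ge2}\|h_i\|_1\|h_i\|_\infty .
\end{equation}
For every real \(h\),
\begin{equation}\label{eq:S4}
 \|S(h,h,h,h)-(\E h)^4\|_2\ll q^{-1/2}\|h\|_2^4.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is the triangle inequality. Expanding the square gives \(\|S\|_2^2=\E_\gamma\prod_i\langle h_i,h_i\circ\gamma\rangle\). Put \(Y(\gamma)=\langle h,h\circ\gamma\rangle-(\E h)^2\). Then \(\E Y=0\) and \(|Y|\le\|h\|_2^2\). Plancherel's theorem in the translation variable gives
\[
 \E Y^2=\E_{\lambda\ne0}\sum_{\xi\ne0}|\wh h(\xi)|^2|\wh h(\lambda\xi)|^2\le\frac{\|h\|_2^4}{q-1}.
\]
Cauchy--Schwarz on the first two factors now gives \eqref{eq:S2}. The square of the left side of \eqref{eq:S4} is \(\E((\E h)^2+Y)^4-(\E h)^8\ll\|h\|_2^4\,\E Y^2\).
\end{proof}

\subsection{Flats}

For a flat \(W\), put \(\vec W=W-W\). The set \(\{\lambda\in\Fq:\lambda\vec W\subset\vec W\}\) is a subring, hence a subfield. We denote its order by \(s(W)\). Thus \(|W|\) is a power of \(s(W)\), and \(s(\gamma W)=s(W)\) for \(\gamma\in\Aff\).

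\begin{lemma}\label{lem:flat-maps}
Let \(W,W'\) be flats and let \(a,c\in\Fq\). Fewer than \(s(W)\) maps \(\gamma\in\Aff\) satisfy \(\gamma W=W'\) and \(\gamma a=c\). If \(a\notin W\), at most one does.
\end{lemma}

\begin{proof}
Two such maps differ by a map \(x\mapsto a+\lambda(x-a)\) that preserves \(W\). Then \(\lambda\in\F_{s(W)}^*\), and \((\lambda-1)(x-a)\in\vec W\) for \(x\in W\). If \(\lambda\ne1\), this forces \(a\in W\).
\end{proof}

\begin{lemma}\label{lem:flat-moment}
Let \(W\) be a flat, let \(s=s(W)\), and let \(A\subset W\). Then
\[
 \sum_{\gamma W=W}|A\cap\gamma^{-1}A|^{k+1}\ll_k\frac{s|A|^{2k+2}}{|W|^k}+|W||A|^{k+1}.
\]
\end{lemma}

\begin{proof}
We may assume \(W=\vec W\). The maps are \(x\mapsto\lambda x+u\) with \(\lambda\in\F_s^*\) and \(u\in W\). The group \(\F_s^*\) acts freely on the nontrivial characters of \(W\), so the Plancherel computation in Lemma~\ref{lem:S} gives
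\[
 \sum_{\gamma W=W}\Bigl(|A\cap\gamma^{-1}A|-\frac{|A|^2}{|W|}\Bigr)^2\le|W||A|^2.
\]
Each deviation is at most \(|A|\) in absolute value, and there are fewer than \(s|W|\) maps.
\end{proof}

\section{Rich affine maps and proof of Theorem~\ref{thm:rich}}\label{sec:rich}

If \(n>q/2\), the theorem holds with \(\cW=\{\Fq\}\). We assume \(n\le q/2\) and put \(b=\lfloor q/(2n)\rfloor\), so that \(q/4\le nb\le q/2\). Let \(e\le n\) and \(D\) be positive integers, to be chosen later. In this section a \emph{line} is the graph of an element of \(\Aff\), and \(I(P,L)\) is the number of incidences between a point set \(P\) and a set \(L\) of lines.

\subsection{A curve with high horizontal contact}

For \(\Gamma\in\Fq[x,X]\) and \(a\in\Fq\), let \(o_\Gamma(a)\in\{0,1,\dots,\infty\}\) be the order of vanishing of \(\Gamma(x,a)\) at \(x=a\). If \(\Gamma,\Gamma'\) are nonzero and coprime, of bidegrees \((e_1,D_1)\) and \((e_2,D_2)\), then
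\begin{equation}\label{eq:bezout}
 \sum_{a\in\Fq}\min\{o_\Gamma(a),o_{\Gamma'}(a)\}\le e_1D_2+e_2D_1.
\end{equation}
Indeed, the summand is the length of the local ring at \((a,a)\) modulo \((\Gamma,\Gamma',X-a)\). It is therefore at most the intersection multiplicity there, and B\'ezout's theorem on \(\mathbb P^1\times\mathbb P^1\) applies.

For \(Z\subset\Fq\), let \(\rk(Z)\) be the rank of the linear map
\[
 \Gamma\longmapsto\bigl(\Gamma(x,a)\bmod(x-a)^b\bigr)_{a\in Z}
\]
on the polynomials with \(\deg_x\Gamma<eb\) and \(\deg_X\Gamma<D\). Fix a maximal subset \(Z\subset A\), possibly empty, with \(\rk(Z)\le ebD|Z|/(2n)\). Since \(\rk\) is subadditive,
\begin{equation}\label{eq:rank}
 \rk(Y)\ge\frac{ebD}{2n}|Y|\qquad(Y\subset A\setminus Z).
\end{equation}
Since \(\rk(Z)<ebD\), there is a nonzero polynomial \(\Gamma\) with
\begin{equation}\label{eq:curve}
 \deg_x\Gamma<eb,\qquad\deg_X\Gamma<D,\qquad o_\Gamma(a)\ge b\quad(a\in Z).
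\end{equation}

\subsection{Incidences away from the curve}

Put \(K=\lceil8nD/e\rceil\). We say that \(P_0\subset P\) \emph{generates} \(P\) if every point of \(P\setminus P_0\) lies on at least \(K\) lines that each contain at least \(2e\) points of \(P_0\).

\begin{lemma}\label{lem:generate}
If \(P\subset(A\setminus Z)\times A\) and \(P_0\) generates \(P\), then \(|P_0|\ge eD|P|/(48n)\).
\end{lemma}

\begin{proof}
Let \(t\) be an indeterminate, and put
\[
 \mathcal R=\bigoplus_{(a,c)\in P}\Fq[x,y]/\bigl((x-a)^b,(y-c)^b\bigr).
\]
Let \(\rho\) be the rank over \(\Fq(t)\) of the images in \(\mathcal R[t]\) of the polynomials
\begin{equation}\label{eq:monomials}
 x^i(y-tx)^j\qquad(0\le i<eb,\quad0\le j<Dq).
\end{equation}
We bound \(\rho\) from below and from above.

\emph{Lower bound.} Let \(\tau\) be a second indeterminate. Let \(M(t,\tau)\) be the matrix whose columns, written in a fixed basis of \(\mathcal R\), are
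\[
 \bigl(x^i(y-tx)^j(c-\tau a)^l\bigr)_{(a,c)\in P}\qquad(i<eb,\quad j<nb,\quad l<D),
\]
and let \(\rho_1\) be its rank. In the summand at \((a,c)\) we have \((y-tx)^q=c-t^qa\). So the columns of \(M(t,t^q)\) are among the images of \eqref{eq:monomials}, and this matrix has rank at most \(\rho\). If \(\rho<\rho_1\), the Smith normal form over \(\Fq(t)[\tau]\) shows that every \(\rho_1\times\rho_1\) minor of \(M\) is divisible by \((\tau-t^q)^{\rho_1-\rho}\). This polynomial is monic in \(\tau\), so the divisibility holds in \(\Fq[t,\tau]\). Some such minor is nonzero, and its degree in \(t\) is at most \(\rho_1nb\le\rho_1q/2\). Hence \(\rho\ge\rho_1/2\).

Now set \(t=0\), which cannot increase the rank of \(M\). The powers \(y^j\), \(j<nb\), span \(\bigoplus_{c\in A}\Fq[y]/(y-c)^b\). For fixed \(c\), the polynomials \((c-\tau X)^l\), \(l<D\), span all polynomials in \(X\) of degree less than \(D\) over \(\Fq(\tau)\). Therefore \(M(0,\tau)\) has rank \(b\sum_c\rk(P_c)\), where \(P_c=\{a:(a,c)\in P\}\). By \eqref{eq:rank},
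\begin{equation}\label{eq:rho-lower}
 \rho\ge\frac{eb^2D}{4n}|P|.
\end{equation}

\emph{Upper bound.} Let \(\mathcal F\) be the \(\Fq\)-span of the products of \eqref{eq:monomials} with \(t^l\), \(0\le l<Dq\). Its elements have degree less than \(2Dq\) in \(t\), and its image in \(\mathcal R[t]\) has dimension at least \(Dq\rho\). For a point \(\alpha\), let \(\mathfrak m_\alpha\subset\Fq[x,y]\) be its maximal ideal. We claim that, for \(G\in\mathcal F\),
\begin{equation}\label{eq:extrapolate}
 G\in\mathfrak m_\alpha^{3b}[t]\ \text{ for all }\alpha\in P_0
 \quad\Longrightarrow\quad
 G\in\mathfrak m_\alpha^{2b}[t]\ \text{ for all }\alpha\in P.
\end{equation}
Let \(y=t_0x+u_0\) be a line with at least \(2e\) points of \(P_0\), and put \(z=y-t_0x-u_0\). Since \(y-tx=u_0+z-(t-t_0)x\), we can write
\[
 G=\sum_{i,j}(t-t_0)^iz^jG_{ij}(x),\qquad\deg G_{ij}<eb+i.
\]
At a point \(\alpha=(a,c)\) of the line, \(\mathfrak m_\alpha=(x-a,z)\). So for \(j<2b\), the polynomial \(G_{ij}\) vanishes to order at least \(b\) at \(2e\) values of \(x\). Hence \(G_{ij}=0\) for \(i<eb\) and \(j<2b\). It follows that \(G\bmod\mathfrak m_\alpha^{2b}\) is divisible by \((t-t_0)^{eb}\) at every point \(\alpha\) of the line. A point of \(P\setminus P_0\) lies on \(K\) such lines, and they have distinct slopes. Since \(Keb\ge2Dq\), this proves \eqref{eq:extrapolate}.

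The conclusion of \eqref{eq:extrapolate} implies that \(G\) vanishes in \(\mathcal R[t]\). Its hypothesis consists of at most \(2Dq\binom{3b+1}2|P_0|\le12Dqb^2|P_0|\) linear conditions. Thus \(\rho\le12b^2|P_0|\), and \eqref{eq:rho-lower} gives the lemma.
\end{proof}

\begin{proposition}\label{prop:incidence}
For every set \(L\) of lines,
\[
 I(A^2\setminus Z^2,L)\le Kn^2+\frac{192n}D|L|.
\]
\end{proposition}

\begin{proof}
First let \(P\subset(A\setminus Z)\times A\), and let \(\deg\alpha\) be the number of lines of \(L\) through \(\alpha\). Go through \(P\) in order of decreasing degree. Put a point into \(P_0\) if fewer than \(K\) of its lines already contain \(2e\) points of \(P_0\). A line receives at most \(2e\) points of \(P_0\) until it reaches this number, so
\[
 \sum_{\alpha\in P_0}(\deg\alpha-K)_+\le2e|L|.
\]
Every initial segment of \(P\) is generated by its intersection with \(P_0\). Apply Lemma~\ref{lem:generate} to the segments \(\{\alpha:\deg\alpha>K+j\}\) and sum over \(j\ge0\). This gives
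\[
 \sum_{\alpha\in P}(\deg\alpha-K)_+\le\frac{48n}{eD}\cdot2e|L|,
\]
and hence \(I(P,L)\le K|P|+96n|L|/D\). Interchanging the coordinates gives the same bound for subsets of \(A\times(A\setminus Z)\). The set \(A^2\setminus Z^2\) is a disjoint union of one set of each kind.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Take \(D=\lceil1000n/r\rceil\) and \(e=\lfloor r/(100D)\rfloor\). If \(e=0\), then \(r^2\ll n\). Two points determine a line, so there are then \(O(n^4/r^2)=O(n^5/r^4)\) rich maps, and we take \(\cW=\varnothing\). We assume \(e\ge1\), in which case \(K\ll n^3/r^3\).

\emph{The components.} Up to a scalar, write the polynomial in \eqref{eq:curve} as \(\prod_i\Delta_i\), where the \(\Delta_i\) are powers of nonproportional irreducible polynomials \(\Gamma_i\). Let \((e_i,D_i)\) be the bidegree of \(\Delta_i\), and put
\[
 w_i(a)=\min\{1,o_{\Delta_i}(a)/b\},\qquad Z_i=\{a\in\Fq:w_i(a)\ge1/2\}.
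\]
By \eqref{eq:bezout},
\begin{equation}\label{eq:overlap}
 \sum_{a\in\Fq}\sum_{i\ne j}w_i(a)w_j(a)\le\frac1b\sum_{i\ne j}(e_iD_j+e_jD_i)\le2eD.
\end{equation}
It follows that \(\sum_i|A\cap Z_i|\le n+8eD\le2n\). For \(a\in Z\) we have \(\sum_iw_i(a)\ge1\). If such a point lies in no \(Z_i\), it contributes at least \(1/2\) to \eqref{eq:overlap}. So at most \(4eD\) points of \(Z\) lie in no \(Z_i\).

The polynomial \(X-x^q\) is irreducible and has contact order \(q\) at every \(a\in\Fq\). It does not divide \(\Gamma\), because \(eb<q\). Hence \eqref{eq:bezout} gives \(|Z_i|b/2\le eb+qD\), and so \(|Z_i|\le10nD\). Fewer than \(D\) indices have \(D_i\ge1\). If \(D_i=0\) and \(Z_i\ne\varnothing\), then \(\Delta_i\) is proportional to some \((x-a)^{e_i}\) with \(e_i\ge b/2\), and \(Z_i=\{a\}\). There are at most \(2e\) such indices.

\emph{The flats.} For \(\gamma\in\Aff\), write \(\Delta^\gamma(x,X)=\Delta(\gamma x,\gamma X)\), so that \(o_{\Delta^\gamma}(a)=o_\Delta(\gamma a)\). Let \(H_i\) be the group of those \(\gamma\) for which \(\Gamma_i^\gamma\) is proportional to \(\Gamma_i\). It preserves \(Z_i\). Let \(W_i\) be the set of points fixed by some nonidentity element of \(H_i\).

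If \(W_i\ne\varnothing\), then \(W_i\) is an \(H_i\)-orbit and a coset of the group \(T\) of translations in \(H_i\). To see this, choose an element of \(H_i\) whose slope generates the cyclic group \(\Lambda\) of slopes, and move its fixed point to \(0\). Then \(H_i=\{\lambda x+u:\lambda\in\Lambda,\ u\in T\}\), and \(T\) is a vector space over the field generated by \(\Lambda\). So the fixed points \(u/(1-\lambda)\) form exactly \(T\).

Let \(\cW\) consist of those \(W_i\) that have more than one element and meet \(Z_i\). Each of these is a flat contained in \(Z_i\). The three required bounds on \(\cW\) follow from the bounds above.

\emph{The exceptional maps.} Let \(Z'\) be the set of \(a\in Z\) for which there is an index \(i(a)\) with \(a\in Z_{i(a)}\) and \(W_{i(a)}\ne\{a\}\), and fix such an index for each \(a\in Z'\). Then \(|Z\setminus Z'|\le4eD+D+2e\le7eD\). Call an incidence \((a,\gamma a)\in Z'\times Z'\) \emph{matched} if \(\Gamma_{i(\gamma a)}^\gamma\) is proportional to \(\Gamma_{i(a)}\). Applying \eqref{eq:bezout} to all coprime pairs \(\Delta_i,\Delta_j^\gamma\) shows that a given \(\gamma\) has at most \(4eD\) unmatched incidences in \(Z'\times Z'\). So all but \(18eD\le r/5\) of its incidences in \(Z^2\) are matched.

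Let \(L\) be the set of \(r\)-rich maps that send no member of \(\cW\) onto a member of \(\cW\). Suppose that \(\gamma\in L\) is matched at \((a,c)\), and put \(i=i(a)\), \(j=i(c)\). Then \(\gamma H_i\gamma^{-1}=H_j\), so \(\gamma W_i=W_j\). If \(a\in W_i\), both sets would belong to \(\cW\). Hence \(a\notin W_i\). Two maps matched at \((a,c)\) differ by an element of \(H_i\) that fixes \(a\), so they are equal. Thus \(L\) has at most \(n^2\) matched incidences, and Proposition~\ref{prop:incidence} gives
\[
 r|L|\le\frac r5|L|+n^2+Kn^2+\frac r5|L|.
\]
Therefore \(|L|\ll Kn^2/r\ll n^5/r^4\).
\end{proof}

\section{Affine classes of tuples on a line}\label{sec:line}

\begin{proposition}\label{prop:line}
Let \(k\ge3\) and \(\eps>0\). There is \(C=C(k,\eps)\) with the following property. If \(N\ge2\), \(A\subset\Fq\), and \(n=|A|\ge CN\), then there is \(\cG\subset A^{k+1}\) with \(|\cG|\ge(1-\eps)n^{k+1}\) and
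\[
 |\{(x,\gamma)\in\cG\times\Aff:\gamma x\in\cG\}|\le\frac{Cn^{2k+2}}{\Phi^*(N)}.
\]
\end{proposition}

Fix a number \(\beta_0\le\min\{1,\eps/100\}\) that is an integer power of \(2\). We then take \(s_0\) large in terms of \(k,\eps,\beta_0\), and finally \(C\) large. The letter \(s\) ranges over orders of subfields. These are distinct powers of \(p\), so for each \(c>0\) the sum \(\sum_{s\ge s_0}s^{-c}\log s\) tends to zero as \(s_0\to\infty\), uniformly in \(q\).

\subsection{Dense flats}

Call a flat \(W\) \emph{dense} if \(s=s(W)\) satisfies
\[
 s\ge s_0,\qquad|W|^k\le s^{6/5}n^k,\qquad|A\cap W|\ge s^{-1/40}n.
\]
Since \(k\ge3\), such a flat has \(|W|\le s^{2/5}n\).

\begin{lemma}\label{lem:nested}
Let \(W,W'\) be dense flats with \(s=s(W)\le s'=s(W')\). If \(|W\cap W'|\ge s^{-3/40}n\), then \(\F_s\subset\F_{s'}\) and \(W\subset W'\).
\end{lemma}

\begin{proof}
Translate so that \(0\in U=W\cap W'\). The indices \([W:U]\) and \([W':U]\) are both at most \(s'^{19/40}\), and the first is at most \(s^{19/40}\). For \(\lambda\in\F_s^*\), both \(U\) and \(\lambda U\) lie in \(W\), so \([U:U\cap\lambda U]\le[W:U]\). Hence the \(\F_{s'}\)-subspace \(W'\cap\lambda W'\) has index at most \(s'^{19/20}<s'\) in \(W'\). It must equal \(W'\), so \(\lambda\in\F_{s'}\). Now \(U\) is an \(\F_s\)-subspace of \(W\) of index less than \(s\), and so \(U=W\).
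\end{proof}

\begin{lemma}\label{lem:antichain}
Let \(0<\beta\le1\). An antichain of dense flats with \(\beta n\le|A\cap W|<2\beta n\) has at most \(3/\beta\) members.
\end{lemma}

\begin{proof}
Each member has \(s(W)^{-1/40}<2\beta\). By Lemma~\ref{lem:nested}, two members share fewer than \(s_0^{-1/40}(2\beta)^2n\le\beta^2n/5\) points. So any \(\lceil2/\beta\rceil\le3/\beta\) members would cover at least \(2n-9n/10>n\) points of \(A\).
\end{proof}

Call a dense flat \emph{large} if \(|A\cap W|\ge\beta_0n\), and \emph{small} otherwise. Summing Lemma~\ref{lem:antichain} over dyadic \(\beta\) shows that an antichain of large flats has at most \(w=6/\beta_0\) members. Since \(\beta_0\ge s_0^{-3/40}\), Lemma~\ref{lem:nested} shows that large flats \(W\subsetneq W'\) satisfy \(\F_{s(W)}\subsetneq\F_{s(W')}\). In particular, each \(s\) occurs for at most \(w\) large flats.

Define the \emph{weight} of a large flat to be \(\Phi_W=|W|^k/s(W)\), a power of \(p\). Since \(|W|\ge\beta_0n\ge N\) and \(|W|\) is a power of \(s(W)\),
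\begin{equation}\label{eq:weight}
 \Phi_W\ge\Phi(N).
\end{equation}
By Dilworth's theorem, the large flats can be partitioned into at most \(w\) chains. Split each chain according to weight, and call the resulting chains \emph{towers}. There are at most \(w\) towers of each weight.

Let \(W\) belong to a tower whose largest member is \(W'\). A nonconstant tuple \(x\in(A\cap W)^{k+1}\) is \emph{ambiguous for \(W\)} if some \(\lambda\in\F_{s(W')}\setminus\F_{s(W)}\) satisfies \(\lambda(x_i-x_0)\in\vec W\) for all \(i\). The next proof uses the dimension count by which linear sets give blocking sets; see \cite{Polverino}.

\begin{lemma}\label{lem:ambiguous}
At most \(O_k(s(W)^{-1/5}n^{k+1})\) tuples are ambiguous for \(W\).
\end{lemma}

\begin{proof}
Put \(s=s(W)\), \(s'=s(W')\), \(U=(W-W)^k\), and \(U'=(W'-W')^k\). Then \(U\subset U'\), \(|U|=s\Phi_W\), and \(|U'|=s'\Phi_W\). Since \([U':U]<s'\), every \(\F_{s'}\)-line through the origin of \(U'\) contains an \(\F_s\)-line through the origin of \(U\). There are at least \(\Phi_W\) lines of the first kind and at most \((1+2/s)\Phi_W\) of the second. So at most \(4\Phi_W/s\) of the \(\F_s\)-lines share their \(\F_{s'}\)-span with another one. If \(x\) is ambiguous, then \((x_i-x_0)_{i\ge1}\) spans one of these lines.

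Two tuples in \(W^{k+1}\) that give the same \(\F_s\)-line differ by an affine map preserving \(W\). By Cauchy--Schwarz and Lemma~\ref{lem:flat-moment}, the square of the number of ambiguous tuples is
\[
 \ll\frac{\Phi_W}s\Bigl(\frac{n^{2k+2}}{\Phi_W}+|W|n^{k+1}\Bigr)\ll s^{-2/5}n^{2k+2}.
\]
Here we used \(\Phi_W\le s^{1/5}n^k\) and \(|W|\le s^{2/5}n\).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
For each power of two \(r\) with \(2\le r\le n\), let \(\cW_r\) be the family given by Theorem~\ref{thm:rich}. Call \(W\in\cW_r\) \emph{heavy at level \(r\)} if \(s=s(W)\) satisfies \(s\ge s_0\) and \((n/r)^k<s^{11/10}\). Since \(|W|\ll n^2/r\), a heavy flat has \(|W|^k\le s^{6/5}n^k\).

We obtain \(\cG\) by deleting four kinds of tuples from \(A^{k+1}\).
\begin{enumerate}
\item[(a)] The \(n\) constant tuples.
\item[(b)] Tuples inside a flat that is heavy at some level but is not dense. Such a flat has \(|A\cap W|<s^{-1/40}n\), and a given \(s\) can be heavy at only \(O(\log s)\) levels. So these tuples number \(\ll n^{k+1}\sum_{s\ge s_0}s^{-k/40}\log s\).
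\item[(c)] Tuples inside a small dense flat. By Lemma~\ref{lem:antichain}, applied to the maximal small flats, they number at most \(n^{k+1}\sum_{\beta<\beta_0}(3/\beta)(2\beta)^2\le12\beta_0n^{k+1}\), where \(\beta\) is dyadic.
\item[(d)] Tuples that are ambiguous for some large flat. By Lemma~\ref{lem:ambiguous}, they number \(\ll wn^{k+1}\sum_{s\ge s_0}s^{-1/5}\).
\end{enumerate}
Thus \(|\cG|\ge(1-\eps)n^{k+1}\). From now on implied constants may depend on \(\eps\).

Let \(x,\gamma x\in\cG\). Since \(x\) is nonconstant, there is a level \(r\) with \(r\le|A\cap\gamma^{-1}A|<2r\). The maps that are exceptional in Theorem~\ref{thm:rich} at their own level contribute \(\ll\sum_rn^5r^{k-3}\) pairs. This is \(O(n^{k+2})\) for \(k\ge4\) and \(O(n^5\log n)\) for \(k=3\), so in both cases it is \(O(n^{2k+2}/\Phi^*(N))\). For every other map, fix \(W\in\cW_r\) with \(W'=\gamma W\in\cW_r\).

\emph{Case 1: some \(x_i\) lies outside \(W\).} By Lemma~\ref{lem:flat-maps}, the flats \(W,W'\) and the point \((x_i,\gamma x_i)\) determine \(\gamma\). Each other entry of \(x\) has fewer than \(2r\) possible values. The contribution is \(\ll\sum_r(n/r)^2n^2r^k\ll n^{k+2}\).

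\emph{Case 2: \(x\in W^{k+1}\), and \(W\) is not heavy at level \(r\).} For given \(r\) and \(s=s(W)\), there are at most \(4n^2\) choices of \((W,x_0,W',\gamma x_0)\), and then fewer than \(s\) choices of \(\gamma\). Either \(s<s_0\) or \(r^k\le s^{-11/10}n^k\). The contribution is therefore
\[
 \ll n^{k+2}\Bigl(\sum_{s<s_0}s+\sum_ss^{-1/10}\Bigr)\ll n^{k+2}.
\]

\emph{Case 3: \(x\in W^{k+1}\), and \(W\) is heavy at level \(r\).} Then \(W'\) is heavy too. By (b) and (c), both flats are large, so they belong to towers \(\cC,\cC'\) of a common weight \(\Phi_0\). Fix these towers. Let \(W_1\subsetneq\dots\subsetneq W_J\) be the members of \(\cC\) that have an affine image in \(\cC'\). Comparing sizes shows that these images are unique and satisfy \(W_1'\subsetneq\dots\subsetneq W_J'\). Put \(s_j=s(W_j)\) and \(W_0=W_0'=\varnothing\).

Let \(j\ge1\) be least with \(x\in W_j^{k+1}\) and \(\gamma W_j=W_j'\). Then \(W_j\subset W\), and hence
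\begin{equation}\label{eq:not-too-rich}
 |A\cap\gamma^{-1}A|<2r\ll n^2/|W_j|.
\end{equation}
We claim that some \(i\) satisfies
\begin{equation}\label{eq:layer}
 (x_i,\gamma x_i)\in(W_j\times W_j')\setminus(W_{j-1}\times W_{j-1}').
\end{equation}
Suppose not. Then \(j\ge2\). Choose \(\gamma_1\) with \(\gamma_1W_{j-1}=W_{j-1}'\), and let \(\lambda\) be the slope of \(\gamma_1^{-1}\gamma\). Since \(\gamma_1^{-1}\gamma W_j\supset W_{j-1}\), the \(\F_{s_j}\)-subspace \(\vec W_j\cap\lambda\vec W_j\) contains \(\vec W_{j-1}\). Its index in \(\vec W_j\) is therefore at most \((s_j/s_{j-1})^{1/k}<s_j\). Hence \(\lambda\in\F_{s_j}\). Both \(x\) and \(\gamma_1^{-1}\gamma x\) lie in \(W_{j-1}^{k+1}\), and \(x\) is not ambiguous, so \(\lambda\in\F_{s_{j-1}}\). Then \(\gamma W_{j-1}=W_{j-1}'\), which contradicts the choice of \(j\).

A point of \(A^2\) lies in the set in \eqref{eq:layer} for at most one \(j\). Given \(i\) and this point, there are fewer than \(s_j\) choices of \(\gamma\). By \eqref{eq:not-too-rich}, there are \(O(n^{2k}/|W_j|^k)\) choices of the other entries. So the pair \(\cC,\cC'\) contributes \(O(n^{2k+2}/\Phi_0)\). There are at most \(w^2\) pairs of towers of each weight, and the weights are powers of \(p\) satisfying \eqref{eq:weight}. The total is \(O(n^{2k+2}/\Phi(N))\).
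\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i) for \texorpdfstring{\(d=k\)}{d=k}}\label{sec:full}

Let \(V=\Fq^k\). Passing to a subset, we may assume that \(|E|=nq^{k-1}\), where \(n\) is an integer and \(n/N\) is large in terms of \(k\). Put \(m=q/n\) and \(f=m\1_E\). Then \(\E f=1\) and \(1\le m\le q\). We use the Fourier transform \(\wh f(\xi)=\E_xf(x)\chi(-B(x,\xi))\), so that \(|\wh f|\le1\) and \(\sum_\xi|\wh f(\xi)|^2=m\). Lines \(\omega\) and planes \(\Pi\) are linear subspaces of \(V\), and for a subspace \(U\) we write
\[
 m_U=\sum_{\xi\in U\setminus\{0\}}|\wh f(\xi)|^2.
\]

The normalized number of copies of \(x\in V^{k+1}\) in \(E\) is
\[
 \nu(x)=\E_{\theta\in\Orth(Q),\,z\in V}\prod_{i=0}^kf(\theta x_i+z).
\]
One has \(\wh\nu(\xi)=\E_\theta\prod_i\wh f(\theta\xi_i)\) if \(\sum_i\xi_i=0\), and \(\wh\nu(\xi)=0\) otherwise. Accordingly, for an \(\Orth(Q)\)-invariant set \(\Xi\) of tuples of any fixed length, we define
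\[
 \cM(\Xi)=\sum_{\xi\in\Xi,\ \sum\xi_i=0}\Bigl|\E_\theta\prod_i\wh f(\theta\xi_i)\Bigr|^2.
\]
Call a nonzero tuple \emph{regular} unless it spans an isotropic line, or \(k=3\) and it spans a degenerate plane.

\subsection{Regular frequencies}

A \emph{quadrilateral} is a quadruple of nonzero vectors that have sum zero and are not all parallel.

\begin{lemma}\label{lem:quadrilateral}
The set of regular quadrilaterals has \(\cM\ll q^{-k}m^4\).
\end{lemma}

\begin{proof}
We first leave out the case in which \(k=4\) and the span is a totally isotropic plane. No three vectors of a quadrilateral are parallel. By symmetry we may therefore restrict to those in which cyclically consecutive vectors are independent. The six values
\[
 c_i=Q(\xi_i)\quad(1\le i\le4),\qquad a=Q(\xi_1+\xi_2),\qquad a'=Q(\xi_2+\xi_3)
\]
determine the Gram matrix. By \eqref{eq:orbit}, they are attained by \(O(q^{3k-6})\) quadrilaterals of rank three. They are attained by \(O(q^{2k-3+j})\) quadrilaterals that span a plane with a \(j\)-dimensional radical, since \(\xi_1,\xi_2\) then determine \(\xi_3\) modulo the radical. In the cases under consideration \(j\le k-3\), so this number is also \(O(q^{3k-6})\).

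Let \(\mu(c,c',a)\) be the mean of \(|\wh f(\xi)\wh f(\eta)|^2\) over the independent pairs with \(Q(\xi)=c\), \(Q(\eta)=c'\), and \(Q(\xi+\eta)=a\), or zero if there are none. Put \(\sigma(c)=\sum_{Q(\xi)=c}|\wh f(\xi)|^2\). By \eqref{eq:orbit},
\[
 \sum_a\mu(c,c',a)\ll q^{3-2k}\sigma(c)\sigma(c').
\]
Apply Cauchy--Schwarz with each of the two pairings of consecutive vectors, and multiply the results:
\[
 \Bigl|\E_\theta\prod_i\wh f(\theta\xi_i)\Bigr|^2
 \le\bigl(\mu(c_1,c_2,a)\mu(c_3,c_4,a)\bigr)^{1/2}\bigl(\mu(c_2,c_3,a')\mu(c_4,c_1,a')\bigr)^{1/2}.
\]
The sum of the right side over \(a,a'\) is \(\ll q^{6-4k}\prod_i\sigma(c_i)\). So these quadrilaterals contribute \(\ll q^{3k-6}q^{6-4k}m^4=q^{-k}m^4\).

Now let \(k=4\), and let \(\Pi\) be a totally isotropic plane. Let \(h\) be the part of \(f\) with frequencies in \(\Pi\setminus\{0\}\), viewed as a function on \(V/\Pi^\perp\cong\Fq^2\). For a line \(\omega\subset\Pi\), define \(h_\omega\) on \(V/\omega^\perp\cong\Fq\) in the same way. These functions are bounded by \(m\), and the values of the \(h_\omega\) are the means of \(h\) on the affine lines of \(\Fq^2\). For \(u\in\Fq^4\), put
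\[
 \kappa_\Pi(u)=\E_{x,v}\prod_ih(x+u_iv)-\sum_{\omega\subset\Pi}\E_{x,v}\prod_ih_\omega(x+u_iv).
\]
By orthogonality, \(\kappa_\Pi(u)\) is the sum of \(\prod_i\wh f(\xi_i)\) over the quadrilaterals that span \(\Pi\) and satisfy \(\sum_iu_i\xi_i=0\). For nonconstant \(u\), these quadrilaterals, taken over all \(\Pi\), form either the empty set or one orbit of size \(\approx q^5\). Each orbit arises from \(q^2-q\) vectors \(u\). The remaining contribution is therefore \(\ll q^{-3}\|\sum_\Pi\kappa_\Pi\|_2^2\).

Write \(S_4(g)=S(g,g,g,g)-(\E g)^4\), and let \(\ell\) range over the affine lines of \(\Fq^2\). Separating \(v=0\) in each average gives
\[
 \kappa_\Pi=\frac1{q^2}\Bigl(\E h^4-\sum_\omega\E h_\omega^4\Bigr)
 +\Bigl(1-\frac1{q^2}\Bigr)\E_\ell S_4(h|_\ell)-\Bigl(1-\frac1q\Bigr)\sum_\omega S_4(h_\omega).
\]
The first term is \(O(q^{-2}m^2m_\Pi)\). Two distinct points determine a line, so
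\[
 \E_\ell\|h|_\ell\|_2^4\le q^{-1}\E h^4+(\E h^2)^2\le2mm_\Pi.
\]
Also \(\sum_{\omega\subset\Pi}m_\omega^2\le mm_\Pi\). Thus \eqref{eq:S4} gives \(\|\kappa_\Pi\|_2\ll q^{-1/2}mm_\Pi\). Since \(\sum_\Pi m_\Pi\le2m\), the contribution is \(O(q^{-4}m^4)\).
\end{proof}

\begin{proposition}\label{prop:regular}
The set of regular \((k+1)\)-tuples has \(\cM\ll q^{1-k}m^k=q/n^k\).
\end{proposition}

\begin{proof}
For \(\theta\in\Orth(Q)\) and \(z\in V\), put \(w(\xi)=\wh f(\xi)\overline{\wh f(\theta\xi)}\chi(B(z,\xi))\). Averaging in \(z\) and then over orbits gives
\begin{equation}\label{eq:M}
 \cM(\Xi)=\E_{\theta,z}\sum_{\xi\in\Xi}\prod_iw(\xi_i).
\end{equation}
The quantities
\[
 \psi_\omega=\sum_{\xi\in\omega\setminus\{0\}}w(\xi),\qquad\psi=\sum_\omega\psi_\omega,\qquad\Psi=\sum_{\xi,\eta\text{ independent}}w(\xi)w(\eta)
\]
are real, and \(1+\psi=\E_xf(x+z)f(\theta x)\in[0,m]\).

\emph{Tuples on a nonisotropic line.} Since \(\E_z\psi_\omega=0\), these contribute
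\[
 \sum_\omega\E\bigl((1+\psi_\omega)^{k+1}-1\bigr)\ll\sum_\omega\E\bigl(\psi_\omega^2+|\psi_\omega|^{k+1}\bigr),
\]
where \(\omega\) is nonisotropic. We have \(\psi_\omega^2\le m_\omega m_{\theta\omega}\le m^2\), and \(\E_z\psi_\omega^2\le m\) because \(|\wh f|\le1\). So each summand is at most \(2m^{k-2}m_\omega\E_\theta m_{\theta\omega}\ll q^{1-k}m^{k-1}m_\omega\). The sum is \(O(q^{1-k}m^k)\).

\emph{Tuples with exactly three nonzero entries.} By \eqref{eq:M} and \eqref{eq:orbit}, these contribute
\[
 \ll\E\psi^3\le m\,\E\psi^2=m\sum_{\xi\ne0}|\wh f(\xi)|^2\,\E_\theta|\wh f(\theta\xi)|^2\ll q^{1-k}m^3.
\]

\emph{The other tuples.} A remaining tuple with sum zero has rank at least two and at least four nonzero entries. If \(k=3\), it is a regular quadrilateral, and Lemma~\ref{lem:quadrilateral} applies. Let \(k\ge4\). No line contains all but one of the nonzero entries, so the tuple contains two disjoint independent pairs. By symmetry, \eqref{eq:M}, and Lemma~\ref{lem:quadrilateral}, the contribution is
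\[
 \ll\E\,\Psi^2(1+\psi)^{k-3}\le m^{k-3}\,\E\Psi^2\ll q^{-k}m^{k+1}.
\]
Since \(m\le q\), the proposition follows.
\end{proof}

\subsection{Isotropic lines}

We will use the following consequence of Plancherel's theorem twice. Let \(\pi_1,\dots,\pi_M:V\to\Fq^j\) be surjective linear maps such that each nonzero linear form on \(V\) factors through at most two of them. Then every real function \(F\) on \((\Fq^j)^{k+1}\) satisfies
\begin{equation}\label{eq:lift}
 \|\E_iF\circ\pi_i\|_1\le\|F\|_1,\qquad\|\E_iF\circ\pi_i\|_2^2\le(\E F)^2+\frac2M\|F\|_2^2.
\end{equation}

In this subsection \(\omega\) ranges over the isotropic lines. Choose a vector \(v_\omega\) spanning \(\omega\), put \(\pi_\omega(x)=B(x,v_\omega)\), and let \(f_\omega(a)\) be the mean of \(f\) on \(\pi_\omega^{-1}(a)\). Then \(0\le f_\omega\le m\), \(\E f_\omega=1\), and \(\|f_\omega-1\|_2^2=m_\omega\). Define
\[
 F_\omega=S(f_\omega,\dots,f_\omega)-1,\qquad F=\sum_\omega F_\omega,\qquad\nu_{\mathrm{iso}}=\E_\omega F\circ\pi_\omega,
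\]
where \(S\) has \(k+1\) arguments. We have \(\wh{f_\omega}(t)=\wh f(tv_\omega)\), and \(\Orth(Q)\) is transitive on nonzero isotropic vectors. Hence \(\nu_{\mathrm{iso}}\) is exactly the part of \(\nu\) whose frequencies span an isotropic line.

\begin{proposition}\label{prop:iso}
If \(n/N\) is large enough in terms of \(k\), then \(\nu_{\mathrm{iso}}=\nu'+\nu''\), where \(\|\nu'\|_1\le1/8\) and \(\|\nu''\|_2^2\ll q/\Phi^*(N)\).
\end{proposition}

\begin{proof}
There are \(\approx q^{k-2}\) isotropic lines, and \(\E F=0\). By \eqref{eq:lift}, it is enough to write \(F=F'+F''\) with \(\|F'\|_1\le1/8\) and \(\|F''\|_2^2\ll q^{k-1}/\Phi^*(N)\).

Put \(g_\omega=f_\omega\1_{\{f_\omega>3\sqrt m\}}\) and \(\beta_\omega=\E g_\omega\le1\). We first show that
\begin{equation}\label{eq:beta}
 \sum_\omega\beta_\omega\le2.
\end{equation}
Otherwise some subfamily has sum \(\beta\in(2,3]\). The sets \(\{x:f_\omega(\pi_\omega x)>3\sqrt m\}\) are pairwise independent and have densities at most \(\beta_\omega/(3\sqrt m)\). Let \(J(x)\) count the sets from the subfamily that contain \(x\). Since \(J\le1+\binom J2\), we get \(\beta=\E fJ\le1+\beta^2/18<2\), a contradiction.

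Let \(\eps>0\) be a small constant depending on \(k\). Suppose first that \(\beta_\omega\le\eps\). Write \(f_\omega=1+g+h\), where \(g=g_\omega-\beta_\omega\). Both \(g\) and \(h\) have mean zero. Since \(g_\omega\le\frac32|f_\omega-1|\), they satisfy
\[
 \|g\|_2^2+\|h\|_2^2\ll m_\omega,\qquad\|g\|_1\le2\beta_\omega,\qquad\|h\|_1\le2,\qquad\|h\|_\infty\le3\sqrt m.
\]
Expand \(F_\omega\) multilinearly. Terms with exactly one argument from \(\{g,h\}\) vanish. Terms with at least two arguments \(g\) have \(L^1\) norm \(O(\beta_\omega^2)\). We put them into \(F'\), and by \eqref{eq:beta} their total norm is \(O(\eps)\). Every other term has \(L^2\) norm \(O(q^{-1/2}m_\omega m^{(k-1)/4})\), by \eqref{eq:S2} with \(g\), if present, as one of the first two arguments. The sum of these terms over \(\omega\) has squared norm
\[
 \ll q^{-1}m^{(k+3)/2}\le q^{-1}m^k=q^{k-1}/n^k,
\]
and we put it into \(F''\).

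At most \(2/\eps\) lines remain. For each of them, \(f_\omega/m\) takes values in \([0,1]\) and has sum \(n\). It is therefore a convex combination of indicators of \(n\)-element sets. So \(F_\omega+1\) is a convex combination of functions
\[
 a\longmapsto m^{k+1}\,\E_\gamma\1_{A_0\times\dots\times A_k}(\gamma a),\qquad|A_i|=n.
\]
Apply Proposition~\ref{prop:line} to \(A=\bigcup_iA_i\), with \(\eps^2\) in place of \(\eps\), and split this function according to whether \(\gamma a\in\cG\). Since \(|A|\le(k+1)n\), the part outside \(\cG\) has \(L^1\) norm \(O(\eps^2)\). The other part has squared \(L^2\) norm at most
\[
 \frac{m^{2k+2}}{q^{k+1}|\Aff|}\,|\{(x,\gamma)\in\cG\times\Aff:\gamma x\in\cG\}|\ll_\eps\frac{q^{k-1}}{\Phi^*(N)}.
\]
These bounds pass to convex combinations, and the constant \(-1\) can be put into \(F''\). Altogether \(\|F'\|_1=O(\eps)\), and we choose \(\eps\) so that this is at most \(1/8\).
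\end{proof}

\subsection{Degenerate planes in dimension three}

For \(k\ge4\), put \(\nu_{\deg}=0\). In the rest of this subsection \(k=3\), and \(\Pi\) ranges over the degenerate planes. Choose bases \((v_\Pi,w_\Pi)\) of these planes that lie in one \(\Orth(Q)\)-orbit, with \(v_\Pi\) isotropic. By Witt's theorem, the orbit consists of the pairs \((\lambda v_\Pi,\pm w_\Pi+\sigma v_\Pi)\) with \(\lambda\ne0\). Put \(\pi_\Pi(x)=(B(x,v_\Pi),B(x,w_\Pi))\). Let \(f_\Pi(a,y)\) be the mean of \(f\) on \(\pi_\Pi^{-1}(a,y)\), and let \(\bar f_\Pi(a)=\E_yf_\Pi(a,y)\). For \(a,y\in\Fq^4\), define
\begin{gather*}
 \rho_\Pi(a,y)=\E_{\sigma,c\in\Fq}\prod_if_\Pi(a_i,y_i+\sigma a_i+c)-\prod_i\bar f_\Pi(a_i),\qquad
 R_\Pi(a,y)=\E_{\gamma\in\Aff,\,\pm}\ \rho_\Pi(\gamma a,\pm y),\\
 R=\sum_\Pi R_\Pi,\qquad\nu_{\deg}=\E_\Pi R\circ\pi_\Pi.
\end{gather*}
The subtracted product removes the frequencies along \(v_\Pi\). The description of the orbit then shows that \(\wh{\nu_{\deg}}(\xi)\) equals \(\wh\nu(\xi)\) times the number of planes \(\Pi\) such that \(\xi\) lies in \(\Pi^4\) but not in \(\langle v_\Pi\rangle^4\). This number is \(1\) if \(\xi\) spans a degenerate plane, \(0\) or \(2\) if it spans a nonisotropic line, and \(0\) otherwise. Consequently, for every \(k\ge3\),
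\begin{equation}\label{eq:remainder}
 \|\nu-1-\nu_{\mathrm{iso}}-\nu_{\deg}\|_2^2=\sum_{\xi\text{ regular}}|\wh\nu(\xi)|^2.
\end{equation}

\begin{proposition}\label{prop:deg}
One has \(\nu_{\deg}=\nu'+\nu''\), where \(\|\nu'\|_1\le48/n\) and \(\|\nu''\|_2^2\ll1+q/n^3\).
\end{proposition}

\begin{proof}
We have \(\sum_\Pi m_\Pi\le2m\) and \(\E R=0\). By \eqref{eq:lift}, it is enough to write \(R_\Pi=R'+R''\) with
\[
 \|R'\|_1\le24m_\Pi/q,\qquad\|R''\|_2^2\ll mm_\Pi^2/q.
\]

Suppose that \(m_\Pi\le1\). Let \(g\) range over the group of maps \((a,y)\mapsto(\gamma a,\pm y+\sigma a+c)\) of \(\Fq^2\), and put \(Y(g)=\langle f_\Pi,f_\Pi\circ g\rangle-1\). Every nonzero frequency has an orbit of size at least \(q-1\). As in Lemma~\ref{lem:S}, we get \(\E Y=0\), \(|Y|\le1\), and \(\E Y^2\le m_\Pi^2/(q-1)\). The function \(R_\Pi\) arises from \(\E_g\prod_if_\Pi(g(a_i,y_i))\) by deleting some frequencies, including zero. Hence \(\|R_\Pi\|_2^2\le\E(1+Y)^4-1\ll m_\Pi^2/q\), and we take \(R'=0\).

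Now suppose that \(m_\Pi>1\), and write \(\bar f=\bar f_\Pi\). Let \(R'\) be the restriction of \(R_\Pi\) to the tuples \(a\) with a repeated entry. Since \(\E_y|\rho_\Pi(a,y)|\le2\prod_i\bar f(a_i)\), we have \(\|R'\|_1\le12\|\bar f\|_2^2/q\le24m_\Pi/q\).

Divide the tuples \(a\) with distinct entries into six sets, according to which two indices carry the largest values of \(\bar f(a_i)\). By symmetry, it is enough to treat the restriction \(\rho\) of \(\rho_\Pi\) to the set for the indices \(0,1\). Put \(H(a)=\bar f(a_0)\bar f(a_1)\). Then \(\rho\) vanishes where \(H\) does, and \(\E_\gamma H(\gamma a)\le2\) when \(a_0\ne a_1\). With the convention \(0/0=0\), Cauchy--Schwarz gives
\begin{equation}\label{eq:schur}
 \E_{a,y}\bigl|\E_{\gamma,\pm}\,\rho(\gamma a,\pm y)\bigr|^2\le2\,\E_a\frac{\E_y\rho(a,y)^2}{H(a)}.
\end{equation}
For \(\eta,u\in\Fq\), put \(e_\eta(u)=|\E_yf_\Pi(u,y)\chi(-\eta y)|^2\). Then \(e_\eta(u)\le\bar f(u)^2\) and \(\sum_\eta\E_ue_\eta(u)=1+m_\Pi\). By Plancherel's theorem,
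\[
 \E_y\rho_\Pi(a,y)^2=\sum_{\substack{\eta\in\Fq^4\setminus\{0\}\\ \sum\eta_i=\sum\eta_ia_i=0}}\ \prod_{i=0}^3e_{\eta_i}(a_i).
\]
Since \(a_0\ne a_1\), each \(\eta\) in this sum has \(\eta_2\ne0\) or \(\eta_3\ne0\). Consider the terms with \(\eta_3\ne0\); the others are symmetric. On the support of \(\rho\) we have \(e_{\eta_3}(a_3)\le H(a)\). Moreover, the pairs \((\eta_i,a_i)\), \(i\le2\), determine \(\eta_3\) and then \(a_3\). So \eqref{eq:schur} is \(\ll q^{-1}(1+m_\Pi)^3\ll mm_\Pi^2/q\).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) when \(d=k\)]
Recall that \(\Phi^*(N)\le\min\{q,n^k\}\). By \eqref{eq:remainder} and Propositions~\ref{prop:regular}, \ref{prop:iso}, and~\ref{prop:deg}, we can write
\[
 \nu=\nu_1+\nu_2,\qquad\|\nu_1\|_1\le\frac14,\qquad\|\nu_2\|_2^2\ll\frac q{\Phi^*(N)}.
\]
Let \(\Omega\subset V^{k+1}\) be the union of the classes in \(\cT^{k,\mathrm{nd}}_{k,Q}(E)\). Since \(d=k\), a simplex is nondegenerate exactly when it is affinely independent. So \(\E\,\nu\1_\Omega\) is the proportion of affinely independent tuples in \(E^{k+1}\). A hyperplane has \(|E|/n\) points, so this proportion is at least \(1-k/n\ge1/2\). Hence
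\[
 \frac14\le\E\,\nu_2\1_\Omega\le\|\nu_2\|_2\Bigl(\frac{|\Omega|}{q^{2t_k}}\Bigr)^{1/2},
\]
and \(|\Omega|\gg q^{2t_k-1}\Phi^*(N)\). Each class contains at most \(q^k|\Orth(Q)|\ll q^{t_k}\) tuples, which gives the result.
\end{proof}

\section{Isotropic quotients and proof of Theorem~\ref{thm:main}(i)}

We use the following reduction of Pham, Shen, and Xue.

\begin{lemma}[{\cite[Lemmas~4.1 and~4.2]{PSX}}]\label{lem:quotient}
Let \(d\ge3\), \(1\le M\le q^{d-2}/8\), and let \(E\subset\Fq^d\) satisfy \(|E|\ge8qM\). There is a set \(E'\) with \(|E'|>M\), in a nondegenerate quadratic space of dimension \(d-2\), such that every edge Gram matrix determined by \(E'\) is also determined by \(E\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) when \(d>k\)]
We may assume that \(q\) is large in terms of \(d\), since otherwise the hypothesis is empty once \(C_{d,k}\) is large. By \eqref{eq:integrality}, \(\Phi^*(\sqrt q)=q\), so we may also assume \(N\le\sqrt q\). Put \(r=(d-k)/2\) and \(M_j=(8q)^jC_{k,k}Nq^{k-1}\). Then \(M_j\le q^{k+2j}/8\), and \(|E|\ge M_r\) if \(C_{d,k}\ge8^rC_{k,k}\). Apply Lemma~\ref{lem:quotient} with \(M=M_{r-1},\dots,M_0\) in turn. This produces a set of at least \(C_{k,k}Nq^{k-1}\) points in dimension \(k\), all of whose edge Gram matrices occur in \(E\). The case \(d=k\) finishes the proof.
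\end{proof}

\section{Sharpness examples}

\begin{proposition}\label{prop:example}
Let \(3\le k\le d\), with \(d-k\) even, and let \(A\subset\Fq\). Let \(\delta(A)\) be the number of lines through the origin of \(\Fq^k\) that contain a nonzero vector of \((A-A)^k\). There is a set \(E\subset V\) with
\[
 |E|=|A|\,q^{(d+k)/2-1},\qquad|\cT^{d,\mathrm{nd}}_{k,Q}(E)|\le\delta(A)\,q^{t_k-1}.
\]
\end{proposition}

\begin{proof}
A nondegenerate quadratic space of dimension at least three is isotropic. We can therefore write \(V=V_0\perp V_1\), where \(\dim V_0=k\) and \(V_1\) is a sum of \((d-k)/2\) hyperbolic planes. Choose a nonzero isotropic vector \(v\in V_0\) and a maximal totally isotropic subspace \(U\subset V_1\). The set
\[
 E=\{x\in V_0:B(x,v)\in A\}+U
\]
has the stated size.

Let \(G\) be the edge Gram matrix of a nondegenerate simplex in \(E\), and let \(u_1,\dots,u_k\) be the \(V_0\)-components of its edge vectors. They also have Gram matrix \(G\), so they form a basis of \(V_0\). The vector \(a=(B(u_i,v))_i\) is then a nonzero element of \((A-A)^k\), and
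\[
 a^TG^{-1}a=Q(v)=0.
\]
This is a nontrivial linear condition on the symmetric matrix \(G^{-1}\), and it depends only on the line spanned by \(a\). So each line accounts for at most \(q^{t_k-1}\) classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We give one example for each term in the definition of \(\Phi(N)\). For the term \(q\), take \(E=V\). For the term \(\lceil N\rceil_s^k/s\), let \(A\) be an \(\F_s\)-subspace of \(\Fq\) of size \(\lceil N\rceil_s\). Then \(\delta(A)\le|A|^k/(s-1)\).

For the term \(N^k\), choose an additive subgroup \(T\subset\Fq\) with \(|T|<N\le p|T|\), and an element \(\zeta\notin T\). Put \(A=T+\{0,1,\dots,\lceil N/|T|\rceil-1\}\zeta\). Then \(|A|\ge N\) and \(|A-A|\le4N\), so \(\delta(A)\le(4N)^k\). In the last two cases, Proposition~\ref{prop:example} supplies the set \(E\).
\end{proof}

\end{document}
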